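\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Li}{\mathcal{L}_\infty}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fil}{\operatorname{fill}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\co}{\colon}
\newcommand{\la}{\langle}
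\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Higher extensions and local convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study exact sequences of quasi-Banach spaces, of any length, whose end terms are Banach spaces. If $X$ is $B$-convex, we prove that $\Ext^n(X,Y)$ is the same for Banach and for quasi-Banach spaces, for every $n$ and every Banach space $Y$. In particular $\Ext^n(\ell_2,\K)=0$ in the category of quasi-Banach spaces for all $n\ge1$. This extends a theorem of Kalton from $n=1$ to all degrees. In the same category we show that $\Ext^2(X,\K)=0$ for every $\Li$-space $X$, which is a second order Kalton--Roberts theorem, and that $\Ext^n(\ell_1,\K)\ne0$ for all $n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An extension of one Banach space by another need not be locally convex. For this reason two Banach spaces $X,Y$ over $\K=\R$ or $\mathbb{C}$ have two sequences of Yoneda extension groups: the groups $\Ext^n_{\Bb}(X,Y)$ of the exact category $\Bb$ of Banach spaces, and the groups $\Ext^n_{\Qb}(X,Y)$ of the exact category $\Qb$ of quasi-Banach spaces (see \cite{CC} for background, and \cite{T} for recent work on the latter as derived functors). The basic case is $Y=\K$. Here $\Ext^n_{\Bb}(X,\K)=0$ for $n\ge1$ by the Hahn--Banach theorem, so that $\Ext^n_{\Qb}(X,\K)$ measures the failure of local convexity alone. One calls $X$ a {\it $K$-space} if $\Ext^1_{\Qb}(X,\K)=0$.

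In degree one there are three classical results. Kalton \cite{K}, Ribe \cite{Ri} and Roberts \cite{Ro} showed that $\ell_1$ is not a $K$-space. Kalton \cite{K} showed that $X$ is a $K$-space if it is $B$-convex, that is, if it does not contain the spaces $\ell_1^m$ uniformly. Kalton and Roberts \cite{KR} showed that $\Li$-spaces are $K$-spaces. In degree two, Cabello S\'anchez, Castillo, Corr\^ea and Garc\'ia \cite{CCCG} proved that $\Ext^2_{\Bb}(\ell_2,\ell_2)\ne0$ and $\Ext^2_{\Qb}(\ell_1,\K)\neq0$. Their work leaves open whether $\Ext^2_{\Qb}(\ell_2,\K)$ vanishes. To our knowledge, no infinite dimensional Banach space $X$ was known to satisfy $\Ext^n_{\Qb}(X,\K)=0$ for any $n\ge2$.

We settle this problem in all degrees. If $X$ is $B$-convex, then the natural map $\Ext^n_{\Bb}(X,Y)\to\Ext^n_{\Qb}(X,Y)$ is bijective for every $n$ and every Banach space $Y$, and hence $\Ext^n_{\Qb}(X,\K)=0$ for $n\ge1$ (see Theorem~\ref{ThmMain}). In the opposite direction, $\Ext^n_{\Qb}(\ell_1,\K)\ne0$ for all $n$ (see Theorem~\ref{Thml1}). For $\Li$-spaces we prove that $\Ext^2_{\Qb}(X,\K)=0$ (see Theorem~\ref{ThmKR}). We do not decide the degrees $n\ge3$ for this last class.

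Our main tool is a description of $\Ext^n_{\Qb}(X,\K)$ as the cohomology in degree $n+1$ of the additive group of $X$, computed with cochains of growth $O(1+\|x\|^{3/2})$ (see Theorem~\ref{ThmCompare}). A cycle in the corresponding homology theory can be replaced by a multiple of the difference of two probability measures with the same faces. Independent copies of such a cycle again form a cycle, and so the law of large numbers can be applied in any degree.

Several of the ideas come from elsewhere. Gaining a factor by averaging is the mechanism of Kalton's proof in degree one, and expanders are that of \cite{KR}. Clausen and Scholze \cite{CS} use functorial resolutions with control of norms, scaling homotopies, and the splitting of a vector of $\ell_p$ into small parts, to prove a vanishing theorem for spaces of $p$-measures in condensed mathematics. Proposition~\ref{Proplp} is an elementary counterpart of that theorem. Lemma~\ref{LemT} and its proof are essentially due to Bader and Sauer \cite{BS}.

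Here is an outline. Section~\ref{SecDef} defines the weighted homology of a quasi-normed space. Section~\ref{SecFund} proves additivity, long exact sequences and a normal form for cycles. Section~\ref{SecCases} treats $B$-convex spaces, the spaces $\ell_p$ with $p<1$, and $\Li$-spaces. Section~\ref{SecExt} relates weighted homology to extensions and deduces the main theorems. Section~\ref{SecEx} contains examples and applications.

\section{Weighted homology}\label{SecDef}

Until the end of Section~\ref{SecCases} all vector spaces are real. We put
\[ s=3/2 \]
once and for all. The letter $C$, without a subscript, denotes a constant which may change from line to line.

\subsection{Weighted measures and the bar complex}

\begin{dfn}
Let $V$ be a quasi-normed space, not necessarily complete. Let $\mathcal{M}(V)$ be the Banach space of countably supported finite signed measures $\mu$ on $V$ of total mass $0$ such that
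\[ \|\mu\|=\sum_{v\ne0}|\mu(v)|(1+\|v\|^s)<\infty. \]
We write $\la v\ra=\delta_v-\delta_0$, so that $\mu=\sum_{v\ne0}\mu(v)\la v\ra$.
\end{dfn}

Any map $f\co V\to W$ with $\|f(v)\|\le C\|v\|$, linear or not, induces a bounded operator $f_*\co\mathcal{M}(V)\to\mathcal{M}(W)$ by $\la v\ra\mapsto\la f(v)\ra$. The operator induced by multiplication by a scalar $\lambda$ is denoted by $[\lambda]$. Finite products of spaces carry the maximum quasi-norm unless we say otherwise. An equivalent quasi-norm on $V$ gives an equivalent norm on $\mathcal{M}(V)$.

\begin{dfn}
Put $C_j(V)=\mathcal{M}(V^j)$; in particular $C_0(V)=0$. We regard $v=(v_1,\dots,v_j)\in V^j$ as the simplex with vertices
\[ w_0=0,\quad w_i=v_1+\dots+v_i\quad(1\le i\le j), \]
up to translation. The face map $\partial_i\co V^j\to V^{j-1}$ omits $w_i$, and the degeneracies repeat a vertex. Thus $\partial_0$ deletes $v_1$, $\partial_j$ deletes $v_j$, and the other faces add two adjacent entries. With $\partial=\sum_i(-1)^i(\partial_i)_*$ we obtain a complex $C_\bullet(V)$ of Banach spaces. We denote its cycles by $Z_j(V)$, its homology by $H_j(V)$, and the cohomology of the dual complex by $H^j(V)$. No closures are taken. For $\mu\in C_j(V)$ put
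\[ \fil(\mu)=\inf\{\|y\|\mid y\in C_{j+1}(V),\ \partial y=\mu\}\in[0,\infty]. \]
\end{dfn}

\begin{dfn}
Let $X$ be a Banach space. The {\it barycenter} $C_1(X)\to X$, $\la x\ra\mapsto x$, is a bounded surjection which kills boundaries. Let $\wt Z_1(X)$ be its kernel, and let $\wt Z_j(X)=Z_j(X)$ for $j\ge2$. Put $\wt H_j(X)=\wt Z_j(X)/\partial C_{j+1}(X)$.
\end{dfn}

\begin{rem}\label{RemOpen}
Let $T\co E\to C_j(V)$ be a bounded operator on a Banach space, all of whose values are boundaries. Then $\fil(Tx)\le C\|x\|$. Indeed, the projection from $\{(x,y)\mid Tx=\partial y\}$ to $E$ is a surjection of Banach spaces, hence open.
\end{rem}

\subsection{Universal homotopies}

Let $e_1,e_2$ be the two coordinate idempotents of $V_1\oplus V_2$. Since $0_*=0$, the chain maps $(e_1)_*$ and $(e_2)_*$ are orthogonal idempotents. Therefore
\begin{equation}\label{EqCross}
C_\bullet(V_1\oplus V_2)=C_\bullet(V_1)\oplus C_\bullet(V_2)\oplus D_\bullet(V_1,V_2),
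\end{equation}
where $D_\bullet$ is the image of $1-(e_1)_*-(e_2)_*$.

By a {\it universal operator} we mean a finite real linear combination of operators $f_*$, where $f\co V^j\to V^{j'}$ is given by an integer matrix. For $V_1\oplus V_2$ we allow a different matrix on each summand. Such an operator is bounded, and it increases the total variation of a measure and the radius of its support by at most a constant factor.

\begin{lem}\label{LemUniv}
For each $j\ge1$ there are universal operators $h,h'$ of degree one such that the following hold in degrees at most $j$.
\begin{enumerate}
\item $\prod_{i=1}^j([2]-2^i)=\partial h+h\partial$ on $C_\bullet(V)$.
\item $\prod_{i=2}^j([2]-2^i)=\partial h'+h'\partial$ on $D_\bullet(V_1,V_2)$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider functors from pairs $(G_1,G_2)$ of finitely generated free abelian groups to real vector spaces. The functor $\R[(G_1\oplus G_2)^i]$ is the linearization of the functor represented by $(\Z^i,\Z^i)$. By Yoneda's lemma it is projective, the natural transformations between such functors are the universal operators, and an identity between these transformations is a formal identity between linear combinations of pairs of matrices. So it suffices to prove both formulas for finitely supported chains on $G=G_1\oplus G_2$.

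Let $F_\bullet$ be either of the two complexes of functors. Its terms are projective and $F_0=0$. Since $H_i(G;\R)=\bigwedge^i(G\otimes\R)$, the chain map $\varphi_i=[2]-2^i$ kills $H_i(F_\bullet)$. In case (2) we have $H_1(F_\bullet)=0$, and we take $\varphi_1=1$ instead.

Suppose that $\varphi_{i-1}\cdots\varphi_1$ is homotopic to a chain map $\psi$ which vanishes in degrees less than $i$. Then $\psi$ sends $F_i$ into the cycles, so $\varphi_i\psi$ sends it into the boundaries. By projectivity $\varphi_i\psi=\partial k$ on $F_i$ for some $k\co F_i\to F_{i+1}$. Extend $k$ by zero to the other degrees. Then $\varphi_i\psi-\partial k-k\partial$ is homotopic to $\varphi_i\cdots\varphi_1$ and vanishes in degrees at most $i$. The lemma follows by induction.
\end{proof}

\section{Basic properties}\label{SecFund}

\subsection{Additivity and long exact sequences}

The inequality $s<2$ is used in the following proposition.

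\begin{prop}\label{PropAdd}
The functors $H_j$ and $H^j$ are additive on bounded linear maps. In particular $[\lambda]$ acts on them as multiplication by $\lambda$ for every rational $\lambda$.
\end{prop}
\begin{proof}
In every degree $\|[2]\|\le2^s<4$. Hence $[2]-2^i$ is an automorphism of the complex $D_\bullet(V_1,V_2)$ for $i\ge2$. By Lemma~\ref{LemUniv} (2) this complex is exact. The dual of an exact complex of Banach spaces is exact. Thus by \eqref{EqCross} both functors preserve finite direct sums, so they are additive. As their values are real vector spaces, they are $\mathbb{Q}$-linear on morphisms.
\end{proof}

\begin{cor}\label{CorAdd}
Fix $V$, $j$ and rational numbers $a_1,\dots,a_r$. There is a constant $C$ such that
\[ \fil\Big(\big(\textstyle\sum_i a_if_i\big)_*\zeta-\sum_i a_i(f_i)_*\zeta\Big)\le C\|\zeta\| \]
for every quasi-normed space $W$, all linear contractions $f_i\co W\to V$, and all $\zeta\in Z_j(W)$.
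\end{cor}
\begin{proof}
For the projections $V^r\to V$, apply Proposition~\ref{PropAdd} and Remark~\ref{RemOpen}. In general, push $\zeta$ forward along the contraction $(f_1,\dots,f_r)\co W\to V^r$.
\end{proof}

An exact sequence $0\to V'\to V\to V''\to0$ of quasi-normed spaces and bounded linear maps is called {\it strict} if $V'\to V$ is an isomorphic embedding and $V\to V''$ has a set-theoretic section $\sigma$ with $\|\sigma(x)\|\le C\|x\|$. For complete spaces this is automatic.

\begin{prop}\label{PropLES}
A strict exact sequence induces a natural exact sequence
\[ \cdots\to H_2(V)\to H_2(V'')\to H_1(V')\to H_1(V)\to H_1(V'')\to0, \]
and dually for $H^\bullet$. For Banach spaces the same holds with $\wt H_\bullet$ in place of $H_\bullet$.
\end{prop}
\begin{proof}
Let $V_q\subseteq V^{q+1}$ consist of the tuples $(x_0,\dots,x_q)$ whose entries have the same image $x\in V''$. These form a simplicial quasi-normed space augmented over $V''$. We have $V_q\cong V\oplus(V')^q$, and the normalized complex of $V_\bullet$ is $V'\to V$.

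Fix $j$. The maps $(x_0,\dots,x_q)\mapsto(\sigma(x),x_0,\dots,x_q)$, applied to each of the $j$ entries of a simplex, induce a bounded contraction of the augmented complex $C_j(V_\bullet)\to C_j(V'')$. So the double complex $C_j(V_q)$ gives a first quadrant spectral sequence
\[ E^1_{q,j}=H_j(V_q)\ \Longrightarrow\ H_{q+j}(V''). \]
By additivity, $E^2_{0,j}$ and $E^2_{1,j}$ are the cokernel and the kernel of $H_j(V')\to H_j(V)$, and $E^2_{q,j}=0$ for $q\ge2$. This gives the long exact sequence. The dual double complex gives the one for $H^\bullet$. The last assertion follows from the snake lemma, applied to the surjective barycenter maps.
\end{proof}

\subsection{Balanced cycles}

In this subsection we fix a Banach space $X$ and $j\ge1$. Constants may depend on both.

\begin{dfn}
A {\it balanced cycle} of radius $R$ and height $c\ge0$ is a measure $\mu=c(\alpha-\beta)$, together with countably supported probability measures $\alpha,\beta$ on the ball of radius $R$ in $X^j$ such that
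\begin{itemize}
\item[(i)] $(\partial_i)_*\alpha=(\partial_i)_*\beta$ for $0\le i\le j$;
\item[(ii)] $\alpha$ and $\beta$ have mean zero.
\end{itemize}
Clearly $\mu\in\wt Z_j(X)$.
\end{dfn}

\begin{lem}\label{LemBal}
There are constants $R,A$ with the following property. For every $\nu\in\wt Z_j(X)$ there is a balanced cycle $\mu$ of radius $R$ and height at most $A\|\nu\|$ such that $\fil(\nu-\mu)\le A\|\nu\|$.
\end{lem}
\begin{proof}
We modify $\nu$ three times, each time by the boundary of a chain of norm at most $C\|\nu\|$.

First we make the support bounded, by the small simplices argument of singular homology. Put
\[ S=2[1/2],\qquad e=\prod_{i=2}^j\frac{[2]-2^i}{2-2^i}. \]
The chain map $e$ induces the identity on homology, so $\fil(\nu-e\nu)\le C\|\nu\|$ by Remark~\ref{RemOpen}. By Lemma~\ref{LemUniv} (1), the operator $g=h[1/2]$ satisfies $\partial g+g\partial=e(1-S)$ in degrees at most $j$.

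For a simplex $v$, let $k(v)$ be the least integer $k\ge0$ such that its vertex set has diameter at most $2^k$. Then $k(\partial_iv)\le k(v)$ and $2^{k(v)}\le C(1+\|v\|)$. In degrees $j-1$ and $j$ define
\[ G\la v\ra=\sum_{0\le l<k(v)}gS^l\la v\ra. \]
Since $s>1$, we have
\[ \|G\la v\ra\|\le C\sum_{l<k(v)}2^l(1+2^{-ls}\|v\|^s)\le C(1+\|v\|^s), \]
so $G$ is bounded. For $v\in X^j$, telescoping gives
\[ (e-\partial G-G\partial)\la v\ra=eS^{k(v)}\la v\ra+\sum_{i=0}^j(-1)^i\sum_{k(\partial_iv)\le l<k(v)}gS^l\la\partial_iv\ra. \]
On the right, $e$ and $g$ are only applied to simplices of diameter at most $1$. So the right-hand side is supported in a fixed ball, and its total variation is at most $C2^{k(v)}$. Hence the cycle $e\nu-\partial G\nu$ is supported in that ball and has total variation at most $C\|\nu\|$.

Secondly, apply the projection onto the normalized subcomplex $\bigcap_{i\ge1}\ker(\partial_i)_*$. By the normalization theorem for simplicial abelian groups, this projection is homotopic to the identity. Both the projection and the homotopy are built from faces and degeneracies, so they are universal operators. The resulting cycle is killed by every $(\partial_i)_*$, including $(\partial_0)_*$. We may assume that it is nonzero. As its total mass is $0$, it has the form $c(\alpha-\beta)$, where $c\le C\|\nu\|$ and $\alpha,\beta$ are probability measures on a fixed ball which satisfy (i).

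Finally, $\alpha$ and $\beta$ have the same mean $b$. For $j=1$ this is the condition on the barycenter. For $j\ge2$ it follows from (i), because $(\partial_0,\partial_j)$ is injective on $X^j$. The measure $\zeta=c(\alpha-\beta)\otimes\delta_b$ on $X^j\times X^j=(X\oplus X)^j$ is killed by all faces, and $\|\zeta\|\le Cc$. Its images under the two projections are $c(\alpha-\beta)$ and $0$. Let $\mu$ be its image under the difference of these projections. Then $\mu$ is balanced, and $\fil(\mu-c(\alpha-\beta))\le Cc$ by Corollary~\ref{CorAdd}.
\end{proof}

From now on all balanced cycles have the radius $R$ of Lemma~\ref{LemBal}.

\subsection{Averaging}

Let $\mu=c(\alpha-\beta)$ be balanced, and let $I$ be a set with $M$ elements. Put
\[ \mu^I=c(\alpha^{\otimes I}-\beta^{\otimes I}), \]
a measure on $(X^j)^I=(X^I)^j$. Faces act separately on each factor, so (i) and (ii) give
\begin{equation}\label{EqProd}
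\mu^I\in\wt Z_j(X^I),\qquad\|\mu^I\|\le2c(1+R^s).
\end{equation}
Each evaluation $\ev_i\co X^I\to X$ sends $\mu^I$ to $\mu$. The average $\av=M^{-1}\sum_i\ev_i$ sends it to
\[ \mu_M=c(\alpha_M-\beta_M), \]
where $\alpha_M$ is the law of the mean of $M$ independent samples from $\alpha$, and likewise for $\beta_M$. By Corollary~\ref{CorAdd},
\begin{equation}\label{EqAv}
\fil(\mu-\mu_M)\le K_M\,c
\end{equation}
for a constant $K_M$ independent of $\mu$. Put
\[ m_M(\mu)=\int\|v\|^s\,d(\alpha_M+\beta_M)(v). \]
For each fixed $\mu$ we have $m_M(\mu)\to0$ as $M\to\infty$, by the law of large numbers for bounded random variables in a separable Banach space.

\begin{cond}\label{CondAv}
For every $\varepsilon>0$ there is a constant $K$ such that each balanced cycle $\mu$ of height $c$ admits an $M$, possibly depending on $\mu$, with
\[ m_M(\mu)\le\varepsilon\quad\text{and}\quad\fil(\mu-\mu_M)\le Kc. \]
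\end{cond}

\begin{prop}\label{PropCrit}
Let $X$ be a Banach space and $j\ge1$.
\begin{enumerate}
\item The boundaries are dense in $\wt Z_j(X)$.
\item If Condition~\ref{CondAv} holds, then $\wt H_j(X)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\nu\in\wt Z_j(X)$, and take $\mu$ as in Lemma~\ref{LemBal}. For positive integers $\lambda,M$ put $\nu'=\lambda^{-1}[\lambda]\mu_M$. This is homologous to $\nu$, and
\[ \|\nu'\|\le A\|\nu\|\big(2\lambda^{-1}+\lambda^{s-1}m_M(\mu)\big). \]
Taking first $\lambda$ and then $M$ large proves (1).

For (2), fix $\lambda\ge8A$, and then $\varepsilon$ with $A\lambda^{s-1}\varepsilon\le1/4$. Choose $M$ by Condition~\ref{CondAv}. Then $\|\nu'\|\le\|\nu\|/2$. As $\lambda$ is fixed and $\|\mu_M\|\le2c(1+R^s)$, Corollary~\ref{CorAdd} gives $\fil(\mu_M-\nu')\le Cc$. Hence $\fil(\nu-\nu')\le C\|\nu\|$, with $C$ independent of $\nu$. Repeating the construction with $\nu'$, we obtain an absolutely convergent series in $C_{j+1}(X)$ with boundary $\nu$.
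\end{proof}

\section{Three classes of spaces}\label{SecCases}

\subsection{$B$-convex spaces}

\begin{fact}\label{FactType}
(See \cite[Chapter 9]{LT}.) A Banach space $E$ is $B$-convex if and only if it has type $r$ for some $r\in(1,2]$. In that case there is a constant $C$ such that $\E\|\sum_i\xi_i\|^r\le C\sum_i\E\|\xi_i\|^r$ for every finite family of independent Bochner integrable random variables $\xi_i$ in $E$ of mean zero.
\end{fact}

\begin{prop}\label{PropType}
If $X$ is a $B$-convex Banach space, then $\wt H_j(X)=0$ for all $j\ge1$.
\end{prop}
\begin{proof}
Apply Fact~\ref{FactType} to $X^j$. It gives $\int\|v\|^r\,d\alpha_M\le CR^rM^{1-r}$, and the same for $\beta_M$. These measures are supported in the ball of radius $R$. Hence $m_M(\mu)\to0$ uniformly in $\mu$. For given $\varepsilon$ one value of $M$ therefore serves for all $\mu$, and Condition~\ref{CondAv} follows from \eqref{EqAv}.
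\end{proof}

\subsection{The spaces $\ell_p$ for $p<1$}

Let $0<p<1$, let $\Gamma$ be a set, and let $V=\ell_p^{00}(\Gamma)$ be the space of finitely supported vectors with the $\ell_p$-quasi-norm. In this subsection we use the quasi-norm
\[ \|v\|=\Big(\sum_{i,\gamma}|v_i(\gamma)|^p\Big)^{1/p} \]
on $V^j$, and $C$ depends only on $p$ and the degree. We need the following consequence of Rosenthal's inequality: if $a\ge1$ and $\xi_\gamma$ are finitely many independent random variables with $0\le\xi_\gamma\le b$, then
\begin{equation}\label{EqRos}
\E\Big(\sum_\gamma\xi_\gamma\Big)^a\le K(a)\Big(b+\sum_\gamma\E\xi_\gamma\Big)^a.
\end{equation}

We first round simplices to a randomly translated grid, as in the deformation theorem of Federer and Fleming. Let $0<\eta\le1$, and let $\theta_\gamma$, $\gamma\in\Gamma$, be independent and uniform in $[0,\eta)$. For $x\in V$ put
\[ r(x)(\gamma)=\eta\lfloor(x(\gamma)+\theta_\gamma)/\eta\rfloor. \]
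For a simplex $v$ with vertices $w_0,\dots,w_j$, define random simplices $v',v''$ by
\[ v_i'=r(w_i)-r(w_{i-1}),\qquad v''=v-v'. \]
They take finitely many values. The entries $v_i'(\gamma)$ lie in $\eta\Z$, and $|v_i''(\gamma)|\le\eta$.

\begin{lem}\label{LemRound}
We have $\E\|v'\|^s+\E\|v''\|^s\le C(1+\|v\|^s)$, with $C$ independent of $\eta$. The formulas $R'\la v\ra=\E\la v'\ra$ and $R''\la v\ra=\E\la v''\ra$ define bounded chain maps, and $R'+R''$ induces the identity on homology.
\end{lem}
\begin{proof}
If $|v_i(\gamma)|\ge\eta$, then $|v_i'(\gamma)|$ and $|v_i''(\gamma)|$ are at most $2|v_i(\gamma)|$. If $|v_i(\gamma)|<\eta$, then $v_i'(\gamma)\in\{0,\pm\eta\}$, and it is nonzero with probability $|v_i(\gamma)|/\eta\le(|v_i(\gamma)|/\eta)^p$. Let $N$ count the entries of the second kind for which $v_i'(\gamma)\ne0$. Then
\[ \|v'\|^p,\ \|v''\|^p\le2^p\|v\|^p+\eta^pN,\qquad\E(\eta^pN)\le\|v\|^p. \]
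Moreover $\eta^pN$ is a sum over $\gamma$ of independent variables bounded by $j\eta^p$. The estimate follows from \eqref{EqRos} with $a=s/p$.

Translating all vertices of $v$ has the same effect on $v'$ as translating $\theta$ modulo $\eta$, which preserves the law of $\theta$. Thus the law of $(v',v'')$ is compatible with omitting any vertex, and $\la v\ra\mapsto\E\la(v',v'')\ra$ is a bounded chain map $C_\bullet(V)\to C_\bullet(V\oplus V)$. Its compositions with the two projections are $R'$ and $R''$, and its composition with addition is the identity. Now use Proposition~\ref{PropAdd}.
\end{proof}

\begin{prop}\label{Proplp}
The barycenter induces an isomorphism $H_1(V)\cong\ell_1(\Gamma)$, and $H_j(V)=0$ for $j\ge2$.
\end{prop}
\begin{proof}
Let $A_\bullet\subseteq C_\bullet(V)$ be the closed subcomplex spanned by the simplices which lie on a single coordinate axis. It is the $\ell_1$-sum over $\Gamma$ of copies of $C_\bullet(\R)$. By Proposition~\ref{PropType} for $X=\R$ and Remark~\ref{RemOpen}, the barycenter gives $H_1(A_\bullet)\cong\ell_1(\Gamma)$, and the higher homology of $A_\bullet$ vanishes. So it suffices to show that $H_j(A_\bullet)\to H_j(V)$ is surjective for a fixed $j\ge1$.

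Colour the elements of $\Gamma$ independently and uniformly with $M$ colours, and let $Q_a$ be the projection onto the coordinates of colour $a$. Put
\[ \Sigma_M\la v\ra=\E\sum_{a=1}^M\la Q_av\ra. \]
Since $\sum_aQ_a=1$, the last argument of Lemma~\ref{LemRound} shows that $\Sigma_M$ is a bounded chain map which induces the identity on homology.

\smallskip\noindent{\it Small coordinates.}
If all entries of $u\in V^j$ are at most $\eta$ in absolute value, then \eqref{EqRos} gives
\[ \E\|Q_au\|^s\le C(M^{-s/p}\|u\|^s+\eta^s). \]
The chain map $T''=(8M)^{-1}[8M]\Sigma_MR''$ agrees with $R''$ on homology. By Lemma~\ref{LemRound},
\[ \|T''\la v\ra\|\le\tfrac18+CM^{s-s/p}(1+\|v\|^s)+CM^s\eta^s. \]
As $p<1$, we can fix $M$ large and then $\eta$ small so that $\|T''\|\le1/4$ in degree $j$.

\smallskip\noindent{\it Large coordinates.}
For a simplex $u$ with entries in $\eta\Z$, let $u^\gamma$ be its projection to the $\gamma$-th axis, and put $\Pi\la u\ra=\sum_\gamma\la u^\gamma\ra$. The number $q$ of nonzero terms satisfies $q\le(\|u\|/\eta)^p\le\|u\|/\eta$, and $\sum_\gamma\|u^\gamma\|^s\le\|u\|^s$. Thus $\Pi R'\co C_\bullet(V)\to A_\bullet$ is a bounded chain map.

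In $(\Sigma_L-\Pi)\la u\ra$, the terms cancel for each of these $q$ coordinates whose colour is shared by none of the others. So the total variation of this measure outside $0$ is at most
\[ 2q\min(1,q/L)\le2q^{3/2}L^{-1/2}\le2\eta^{-s}L^{-1/2}\|u\|^s. \]
Its absolute moment of order $s$ is at most $2\|u\|^s$. For a positive integer $\kappa$ put $T'=\kappa[1/\kappa](\Sigma_L-\Pi)R'$. This agrees with $R'-\Pi R'$ on homology, and
\[ \|T'\la v\ra\|\le\big(2\kappa\eta^{-s}L^{-1/2}+2\kappa^{1-s}\big)\E\|v'\|^s. \]
Fix $\kappa$ large and then $L$ large, so that $\|T'\|\le1/4$ in degree $j$.

\smallskip
Now $1-T'-T''$ is invertible on the Banach space $Z_j(V)$, and it agrees with $\Pi R'$ on homology. Hence every cycle is homologous to a cycle of $A_\bullet$.
\end{proof}

\subsection{$\Li$-spaces}

Recall that $X$ is an {\it $\Li$-space} if, for some $\lambda$, each finite dimensional subspace lies in a subspace which is $\lambda$-isomorphic to some $\ell_\infty^m$. In this case $c_0(X)$ is also an $\Li$-space.

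\begin{fact}\label{FactT}
(\cite{BGM}.) Every affine isometric action of a discrete group with property (T) on an $L_1$-space has a fixed point. (The orbits are bounded because the $L_1$-metric is of negative type, and the main theorem of \cite{BGM} gives a fixed point whenever an orbit is bounded.)
\end{fact}

Fix a finite presentation $\la\mathcal{S}\mid\mathcal{R}\ra$ of the group $\mathrm{SL}_3(\Z)$, which has property (T). Let $I$ run through the groups $\mathrm{SL}_3(\Z/m)$, $m\ge2$. The corresponding cover of the presentation complex has the cellular chain complex
\begin{equation}\label{EqCell}
\R^{I\times\mathcal{R}}\longrightarrow\R^{I\times\mathcal{S}}\overset{d}{\longrightarrow}\R^I_0\longrightarrow0,\qquad
(df)(i)=\sum_{t\in\mathcal{S}}\big(f(it^{-1},t)-f(i,t)\big),
\end{equation}
where the subscript $0$ denotes functions with sum zero.

\begin{lem}[cf.\ \cite{BS}]\label{LemT}
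In the supremum norms, every cycle $z$ in $\R^I_0$ or in $\R^{I\times\mathcal{S}}$ has a preimage in \eqref{EqCell} of norm at most $C\|z\|$, with $C$ independent of $I$.
\end{lem}
\begin{proof}
Let $d^*$ denote the coboundary maps. By duality we have to show
\[ \operatorname{dist}_{\ell_1}(u,\R\cdot1)\le C\|d^*u\|_1,\qquad\operatorname{dist}_{\ell_1}(a,\operatorname{im}d^*)\le C\|d^*a\|_1 \]
for $0$-cochains $u$ and $1$-cochains $a$. By property (T) the Cayley graphs of the groups $I$ are expanders. The first inequality follows by applying expansion to the level sets of $u$.

If the second fails, there are $1$-cochains $a_k$ over groups $I_k$ such that $\|a_k\|_1\le2$, $\operatorname{dist}(a_k,\operatorname{im}d^*)=1$ and $\|d^*a_k\|_1\to0$. The ultraproduct $E$ of the spaces $\ell_1(I_k)$ along a free ultrafilter is an $L_1$-space by Kakutani's theorem, and $\mathrm{SL}_3(\Z)$ acts on it by linear isometries. The coboundary maps are given by fixed matrices over the group ring, so $(a_k)$ defines a $1$-cocycle of $\mathrm{SL}_3(\Z)$ with values in $E$. By Fact~\ref{FactT} it is a coboundary. Thus $\|a_k-d^*u_k\|_1\to0$ along the ultrafilter for some $u_k$, a contradiction.
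\end{proof}

\begin{prop}\label{PropLinf}
If $X$ is an $\Li$-space, then $\wt H_1(X)=\wt H_2(X)=0$.
\end{prop}
\begin{proof}
Lemma~\ref{LemT} remains true with coefficients in $X$: place the finitely many values of a cycle in a copy of $\ell_\infty^m$ and solve in each coordinate. Taking the $c_0$-sum over all $I$, we obtain an exact sequence of Banach spaces
\[ U_2\longrightarrow U_1\overset{d}{\longrightarrow}U_0\longrightarrow0,\qquad U_2\cong c_0(X). \]
We claim that $\wt H_j(X)=0$ whenever $d_*\co\wt H_j(U_1)\to\wt H_j(U_0)$ is surjective.

Let $\mu$ be a balanced cycle of height $c$. Define $\pi\co X^I\to X^I_0\subseteq U_0$ by $\ev_i\pi=\ev_i-\av$. By assumption the operator
\[ \wt Z_j(U_1)\oplus C_{j+1}(U_0)\to\wt Z_j(U_0),\qquad(\zeta,y)\mapsto d_*\zeta+\partial y, \]
is surjective, hence open. So by \eqref{EqProd} there is $\zeta\in\wt Z_j(U_1)$ with
\[ \|\zeta\|\le Cc,\qquad\fil(\pi_*\mu^I-d_*\zeta)\le Cc. \]
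Here and below $C$ is independent of $I$ and $\mu$. Apply $(\ev_i)_*$ for $i\in I$. The map $\ev_i\pi$ is a difference of two contractions, and $\ev_id$ is a signed sum of $2|\mathcal{S}|$ evaluations. Corollary~\ref{CorAdd} therefore gives
\[ \fil\Big(\mu-\mu_{|I|}-\sum_{t\in\mathcal{S}}\big((\ev_{(it^{-1},t)})_*\zeta-(\ev_{(i,t)})_*\zeta\big)\Big)\le Cc. \]
When we average over $i\in I$, the terms involving $\zeta$ cancel. Hence $\fil(\mu-\mu_{|I|})\le Cc$. Since $|I|$ can be arbitrarily large, Condition~\ref{CondAv} holds, and the claim follows.

For $j=1$ the map $d_*$ is surjective by Proposition~\ref{PropLES}. So $\wt H_1$ vanishes on all $\Li$-spaces, in particular on $U_2$. By the same proposition it vanishes on $\ker d$, which is a quotient of $U_2$. The long exact sequence now shows that $d_*$ is surjective for $j=2$ as well.
\end{proof}

\section{Higher extensions as weighted cohomology}\label{SecExt}

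We now allow $\K=\R$ or $\mathbb{C}$. The weighted homology and cohomology of a complex space are those of the underlying real space. Complex $B$-convex spaces and $\Li$-spaces remain so over $\R$, and a complex $\ell_p^{00}(\Gamma)$ is isomorphic over $\R$ to the real $\ell_p^{00}(\Gamma\sqcup\Gamma)$. Thus Section~\ref{SecCases} applies. We identify complex and real duals by taking real parts.

\subsection{Resolutions and Banach envelopes}

For $0<p\le1$ let $\Qb_p\subseteq\Qb$ be the full subcategory of $p$-normable spaces, so that $\Qb_1=\Bb$.

\begin{fact}\label{FactProj}
(See \cite{CC}.) The exact category $\Qb_p$ has enough projectives, namely the spaces $\ell_p(\Gamma)$. Its Yoneda groups are therefore computed by resolutions with such terms. By the Aoki--Rolewicz theorem, every quasi-Banach space belongs to $\Qb_p$ for all small $p$.
\end{fact}

An $n$-extension, or an equivalence between two $n$-extensions, involves only finitely many spaces. Consequently
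\begin{equation}\label{EqColim}
\Ext^n_{\Qb}(X,Y)=\varinjlim_{p\to0}\Ext^n_{\Qb_p}(X,Y).
\end{equation}

Let $p<1$ and $X\in\Qb_p$. Every $p$-normed space $W$ is a strict quotient of $\ell_p^{00}(B_W)$, where $B_W$ is its unit ball. Applying this to $X$ and to the successive kernels, we obtain a resolution $P_\bullet\to X$, spliced from strict exact sequences, with $P_i=\ell_p^{00}(\Gamma_i)$. Completion preserves strict exact sequences, so the spaces $\overline P_i=\ell_p(\Gamma_i)$ form a projective resolution of $X$ in $\Qb_p$. The Banach envelopes $\wh P_i=\ell_1(\Gamma_i)$ form a complex, and
\begin{equation}\label{EqEnv}
\Hom(\overline P_\bullet,Y)=\Hom(\wh P_\bullet,Y)\quad\text{for every Banach space }Y.
\end{equation}
If $P'_\bullet$ is such a resolution for $p'<p$, then lifting basis vectors gives a comparison map $P'_\bullet\to P_\bullet$. It induces the transition map in \eqref{EqColim}.

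\begin{lem}\label{LemShift}
For $n\ge0$ there are isomorphisms
\[ H_{n+1}(X)\cong H_n(\wh P_\bullet),\qquad H^{n+1}(X)\cong H^n(\Hom(\wh P_\bullet,\K)), \]
compatible with comparison maps. If $X$ is a Banach space, then $\wt H_{n+1}(X)$ is the homology at $\wh P_n$ of the augmented complex $\wh P_\bullet\to X$.
\end{lem}
\begin{proof}
By Proposition~\ref{Proplp}, the complex of Banach spaces
\[ \cdots\to C_2(P_i)\to C_1(P_i)\to\wh P_i\to0 \]
is exact, and hence so is its dual. Thus $P_\bullet$ is an acyclic resolution for the two theories in Proposition~\ref{PropLES}, with $H_1(P_\bullet)=\wh P_\bullet$ and $H^1(P_\bullet)=\Hom(\wh P_\bullet,\K)$. Dimension shifting gives the isomorphisms. For $n=0$ the barycenter $H_1(X)\to X$ corresponds to the augmentation, which proves the last assertion.
\end{proof}

\begin{thm}\label{ThmCompare}
For $X\in\Qb_p$ with $p<1$, and for $n\ge0$, we have
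\[ \Ext^n_{\Qb}(X,\K)\cong\Ext^n_{\Qb_p}(X,\K)\cong H^{n+1}(X). \]
\end{thm}
\begin{proof}
The second isomorphism follows from \eqref{EqEnv} and Lemma~\ref{LemShift}. It is compatible with the transition maps in \eqref{EqColim}, which gives the first.
\end{proof}

The next argument is the one used for bounded cohomology by Matsumoto and Morita \cite{MM}.

\begin{cor}\label{CorDual}
For a Banach space $X$ and $n\ge1$, we have $\Ext^n_{\Qb}(X,\K)=0$ if and only if $\wt H_n(X)=0$.
\end{cor}
\begin{proof}
By Proposition~\ref{PropCrit} (1), the cocycles of degree $n+1$ form the annihilator of $Z_{n+1}(X)$. By the closed range theorem, they are all coboundaries exactly when $\partial\co C_{n+1}(X)\to C_n(X)$ has closed range. By Proposition~\ref{PropCrit} (1) again, this means that the range is $\wt Z_n(X)$.
\end{proof}

\subsection{The vanishing theorems}

\begin{thm}\label{ThmMain}
Let $X$ be a $B$-convex Banach space. For every Banach space $Y$ and every $n$, the natural map
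\[ \Ext^n_{\Bb}(X,Y)\longrightarrow\Ext^n_{\Qb}(X,Y) \]
is an isomorphism. In particular $\Ext^n_{\Qb}(X,\K)=0$ for all $n\ge1$.
\end{thm}
\begin{proof}
Let $p<1$. By Proposition~\ref{PropType} and Lemma~\ref{LemShift}, the complex $\wh P_\bullet\to X\to0$ is exact. It is therefore a projective resolution in $\Bb$. The natural map $\Ext^n_{\Bb}(X,Y)\to\Ext^n_{\Qb_p}(X,Y)$ is induced by the inclusion $\overline P_\bullet\to\wh P_\bullet$, so it is bijective by \eqref{EqEnv}. Now use \eqref{EqColim}. The last assertion holds because $\K$ is injective in $\Bb$.
\end{proof}

\begin{thm}\label{ThmKR}
If $X$ is an $\Li$-space, then $\Ext^2_{\Qb}(X,\K)=0$.
\end{thm}
\begin{proof}
Combine Proposition~\ref{PropLinf} and Corollary~\ref{CorDual}.
\end{proof}

\begin{rem}
In degree one the same two statements give back the theorem of \cite{KR}. To treat degrees $n\ge3$ in this way, one would need Lemma~\ref{LemT} for cycles of dimension up to $n-1$ in a suitable family of complexes.
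\end{rem}

\subsection{Yoneda products of Ribe's extension}

\begin{fact}\label{FactRibe}
(\cite{Ri}, see also \cite{CC}.) For finitely supported $x$ put
\[ F(x)=\sum_ix_i\log|x_i|-\Big(\sum_ix_i\Big)\log\Big|\sum_ix_i\Big|. \]
Then $\|(t,x)\|=|t-F(x)|+\|x\|_1$ is a quasi-norm on $\K\oplus\ell_1^{00}$. Its completion $E$ fits into an exact sequence $0\to\K\overset{\iota}{\to}E\to\ell_1\to0$.
\end{fact}

Put $X_j=\ell_1(\N^j)$ and $E_j=\ell_1(\N^{j-1};E)$. Taking $\ell_1$-sums of Ribe's sequence gives exact sequences $0\to X_{j-1}\to E_j\to X_j\to0$ in $\Qb$. Their Yoneda product is
\begin{equation}\label{EqSplice}
0\to\K\to E_1\to E_2\to\cdots\to E_n\to X_n\to0.
\end{equation}

\begin{thm}\label{Thml1}
For every $n\ge1$ the class of \eqref{EqSplice} is nonzero. Hence $\Ext^n_{\Qb}(\ell_1,\K)\ne0$.
\end{thm}
\begin{proof}
Suppose that the class is zero. By \eqref{EqColim} it is then zero in some $\Qb_p$. Take a resolution $\epsilon\co L_\bullet\to\ell_1$ by spaces $\ell_p(\Gamma)$, in which $L_0$ has a basis $(b_x)$ indexed by the unit ball of $\ell_1$ and $\epsilon(b_x)=x$. Lift $\epsilon$ to $f\co L_0\to E$ so that $f(b_x)=(F(x),x)$ for finitely supported $x$. Define $\rho\co L_1\to\K$ by $\iota\rho=fd$.

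Form the complex of projectives $T_\bullet=L_\bullet^{\otimes n}$, where $\ell_p(\Gamma)\otimes\ell_p(\Gamma')$ means $\ell_p(\Gamma\times\Gamma')$. It is augmented over $X_n$ by $\epsilon^{\otimes n}$. For $0\le i<n$ define $g_i\co T_i\to E_{n-i}$ to be
\[ \epsilon^{\otimes(n-i-1)}\otimes f\otimes\rho^{\otimes i}\quad\text{on}\quad L_0^{\otimes(n-i)}\otimes L_1^{\otimes i}, \]
and zero on the other summands. Let $g_n\co T_n\to\K$ be $\rho^{\otimes n}$ on $L_1^{\otimes n}$, and zero elsewhere. These maps are bounded on basis vectors, hence bounded. The equations $\epsilon d=0$, $fd=\iota\rho$ and $\rho d=0$ show that they form a chain map to \eqref{EqSplice} over $X_n$. By the comparison theorem, this chain map factors up to homotopy through a projective resolution of $X_n$. As the class is zero, it follows that
\[ g_n=\psi d \]
for a bounded functional $\psi$ on $T_{n-1}$. Such a functional is also bounded for the $\ell_1$-norm.

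For a dyadic interval $J\subseteq\{1,\dots,2^k\}$ put $u_J=|J|^{-1}1_J$, so that $F(u_J)=-\log|J|$. If $|J|\ge2$ and $J$ has halves $J',J''$, choose $y_J\in L_1$ with
\[ dy_J=b_{u_J}-\tfrac12b_{u_{J'}}-\tfrac12b_{u_{J''}},\qquad\|y_J\|_p\le C, \]
where $C$ is independent of $J$ and $k$. Then $\rho(y_J)=-\log2$. The element
\[ z_k=\frac1k\sum_{|J|\ge2}2^{-k}|J|\,y_J \]
is a convex combination of the $y_J$, so $\|z_k\|_1\le C$ and $\rho(z_k)=-\log2$. Its boundary telescopes, giving $\|dz_k\|_1=2/k$. Therefore
\[ (\log2)^n=|g_n(z_k^{\otimes n})|\le\|\psi\|\,\|d(z_k^{\otimes n})\|_1\le2nC^{n-1}\|\psi\|/k, \]
which is false for large $k$.
\end{proof}

\section{Examples}\label{SecEx}

\subsection{Classical spaces}

\begin{ex}
Let $n\ge1$ and $0<q<\infty$. Then
\[ \Ext^n_{\Qb}(\ell_q,\K)=0\quad\Longleftrightarrow\quad q\ne1. \]
For $q>1$ this is Theorem~\ref{ThmMain}, and for $q=1$ it is Theorem~\ref{Thml1}. For $q<1$ it follows from Theorem~\ref{ThmCompare}, since $\ell_q$ is projective in $\Qb_q$.

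Theorem~\ref{ThmMain} also applies to every uniformly convex space, such as $L_q[0,1]$ and the Schatten class $S_q$ for $1<q<\infty$. On the other hand $L_1[0,1]$ and $S_1$ contain complemented copies of $\ell_1$, so their groups are nonzero in every degree.
\end{ex}

\subsection{Subspaces of $K$-spaces}

The vanishing of $\Ext^2$ has the following meaning for short exact sequences.

\begin{cor}
Let $Y$ be a closed subspace of a quasi-Banach space $Z$ such that $Z/Y$ is isomorphic to a $B$-convex Banach space or to an $\Li$-space. Then every extension of $Y$ by $\K$ is the pullback of an extension of $Z$ by $\K$. In particular, if $Z$ is a $K$-space, then so is $Y$.
\end{cor}
\begin{proof}
The sequence $\Ext^1_{\Qb}(Z,\K)\to\Ext^1_{\Qb}(Y,\K)\to\Ext^2_{\Qb}(Z/Y,\K)$ is exact, and its last term vanishes by Theorem~\ref{ThmMain} or Theorem~\ref{ThmKR}.
\end{proof}

For instance, if $p<1$, then the kernel of any quotient map from $\ell_p$ onto $\ell_2$ or onto $c_0$ is a $K$-space.

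\subsection{$K$-spaces with nonzero higher extensions}

\begin{ex}
The hypothesis of Theorem~\ref{ThmMain} cannot be weakened to vanishing in the first two degrees. Put $Y_0=\ell_1$, and for $i=1,2$ let $Y_i$ be the cokernel of an isometric embedding of $Y_{i-1}$ in a space $\ell_\infty(\Gamma)$. By \cite{KR} and Theorem~\ref{ThmKR}, the groups $\Ext^1_{\Qb}(\ell_\infty(\Gamma),\K)$ and $\Ext^2_{\Qb}(\ell_\infty(\Gamma),\K)$ vanish. The long exact sequences and the Hahn--Banach theorem show that $Y_1$ and $Y_2$ are $K$-spaces, that
\[ \Ext^2_{\Qb}(Y_i,\K)\cong\Ext^1_{\Qb}(Y_{i-1},\K), \]
and that $\Ext^2_{\Qb}(Y_1,\K)$ embeds in $\Ext^3_{\Qb}(Y_2,\K)$. Thus $\Ext^n_{\Qb}(Y_2,\K)$ is zero for $n=1,2$ and nonzero for $n=3$.
\end{ex}

\end{document}
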